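\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Sph}{\mathcal{S}^{d-1}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\QQ}{\mathrm{Q}}
\newcommand{\PU}{\mathrm{P}^{\mathbf U}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\n}{^{(n)}}
\DeclareMathOperator{\spt}{spt}

\title{A Short Proof of the Glivenko--Cantelli Theorem\\ for Measure-Transportation-Based\\ Directional Distribution Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

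\begin{document}
\maketitle

\begin{abstract}
Hallin, Liu, and Verdebout define the distribution function of a random direction as an optimal transport to the uniform distribution on the hypersphere, and show that its empirical version has the Glivenko--Cantelli property. The difficulty behind that result is the continuity of the transport, which is usually drawn from the Ma--Trudinger--Wang regularity theory. We give a short proof that does not use that theory. A partial fraction expansion of one function of one variable yields a four-point inequality, valid on the whole hypersphere. The existence, uniqueness, and continuity of the distribution function, and the Glivenko--Cantelli property, all follow from it. The density need not be bounded away from zero.

\medskip\noindent\textbf{Keywords:} directional statistics, optimal transport, Glivenko--Cantelli theorem, $c$-monotonicity, partial fractions
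\end{abstract}

\section{Introduction}

Observations that consist of a direction only are modeled as points of the unit hypersphere $\Sph\subset\mathbb R^d$, $d\geq2$; see \citet{MJ} for a general account. That sample space carries no natural order, hence no obvious notion of distribution function, quantile, or rank. In $\mathbb R^d$, \citet{CGHH} and \citet{HdBCM} have obtained such notions from optimal transports to a reference distribution. \citet{HLV} do so on $\Sph$. Their distribution function $\Fb$ transports the distribution of the observations to the uniform, and its empirical version $\Fb\n$ matches the sample with a grid. Their central result, obtained by adapting \citet{HdBCM}, is that $\Fb\n-\Fb$ tends to zero almost surely, uniformly over the sample. Extensions to other compact manifolds are studied in \citet{HL}.

The hard part of such a result is to show that no point is split between two destinations in the limit. This amounts to the continuity of $\Fb$, which can fail on other manifolds, even for smooth positive densities \citep{L09}. On the hypersphere, it is due to \citet{L11}. His proof combines
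\begin{itemize}
\item[(a)] a computation showing that the fourth-order tensor of \citet{MTW} is uniformly positive;
\item[(b)] a local estimate derived from that positivity \citep{L09}, and a mountain-pass argument making it global;
\item[(c)] a bound keeping the transport away from antipodal pairs, improving on \citet{DL};
\item[(d)] a comparison between the masses of a thin tube and a small ball \citep{L09}.
\end{itemize}
The most direct route we know of is that of \citet{KM10}, who replace the global part of (b) with a maximum principle and avoid (c) as a preliminary step. They still start from (a), for which further computations are given in \citet{KM12} and \citet{FR}. The recent general continuity theorem of \citet{OAI} likewise takes the sign of the tensor as its hypothesis.

The objective of this paper is a complete proof of the Glivenko--Cantelli theorem in which (a), (b), and (c) are all replaced with one application of the residue theorem. We use no dual potentials, no subdifferentials, and no curvature tensor; nor do we need the existence theorem of \citet{McC}. From transportation theory, we borrow only three textbook facts that hold for every continuous cost on a compact metric space.

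Several ideas are not ours. Our four-point inequality is a uniform version of Loeper's maximum principle, and we exploit it through his comparison (d). Excluding antipodal pairs by means of monotonicity goes back to \citet{DL}. The final passage to the limit in the supports is standard; see \citet{Seg} for a general Euclidean treatment. What is new, to the best of our knowledge, is the proof of the inequality by partial fractions, and the resulting shortcut.

Section~\ref{sec:mt} sets the notation and states the inequality. Section~\ref{sec:pop} deals with the population distribution function, and Section~\ref{sec:emp} with the Glivenko--Cantelli theorem. Section~\ref{sec:concl} concludes. All proofs are given in the Appendix.

\section{Measure transportation on the hypersphere}\label{sec:mt}

\subsection{Notation and standard facts}

Write $d(\xb,\yb):=\arccos(\xb^\top\yb)$ for the geodesic distance, $B(\xb,r)$ for the closed geodesic ball, and $c:=d^2/2$ for the cost. Let $\PU$ be the uniform distribution on $\Sph$, and $\mathfrak P_d$ the family of distributions with a density bounded away from zero and infinity. The exponential map
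\[
\exp_\xb(\pb):=\cos\|\pb\|\;\xb+\frac{\sin\|\pb\|}{\|\pb\|}\;\pb
\]
is a diffeomorphism from $\{\pb\perp\xb:\|\pb\|<\pi\}$ onto $\Sph\setminus\{-\xb\}$. Its inverse $\log_\xb$ satisfies $\|\log_\xb\yb\|=d(\xb,\yb)$.

A \emph{plan} between two distributions $\PP$ and $\QQ$ is a distribution $\gamma$ on $\Sph\times\Sph$ with these marginals. It is \emph{optimal} if it minimizes $\int c\,\mathrm d\gamma$ among such plans. Its support is denoted by $\spt\gamma$.

\begin{definition}
A set $\Omega\subset\Sph\times\Sph$ is \emph{$c$-monotone} if any two of its elements $(\zb,\yb)$ and $(\xb,\yb')$ satisfy
\begin{equation}\label{mon}
c(\zb,\yb)+c(\xb,\yb')\leq c(\zb,\yb')+c(\xb,\yb).
\end{equation}
\end{definition}

The three facts we need are the following; see Theorems 4.1 and 5.10 of \citet{Vil} for (F1), and Theorem 5.20 there for (F2).
\begin{itemize}
\item[(F1)] Optimal plans exist, and their supports are $c$-monotone.
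\item[(F2)] If $\gamma_n$ is optimal between $\PP_n$ and $\QQ_n$, and if $\PP_n\to\PP$ and $\QQ_n\to\QQ$ weakly, then every weak limit point of $(\gamma_n)$ is optimal between $\PP$ and $\QQ$.
\item[(F3)] The uniform distribution over the pairs of a least-cost matching of two $n$-tuples is an optimal plan. This is Birkhoff's theorem that doubly stochastic matrices are mixtures of permutation matrices.
\end{itemize}

\subsection{A four-point inequality}

All the geometry we need is in the next lemma. It says that, in the chart $\log_\xb$, the points $\yb'$ satisfying \eqref{mon} lie in a Euclidean ball of radius $O(1/d(\xb,\zb))$ whose boundary runs through $\log_\xb\yb$. In flat space, they would fill a half-space.

\begin{lemma}\label{key}
Let $\xb,\yb,\zb\in\Sph$ with $\zb\neq\xb$ and $\yb\neq-\xb$, and put $\pb:=\log_\xb\yb$. There exists $\vb\in\mathbb R^d$ with $\|\vb\|\leq5\pi^4/d(\xb,\zb)$ such that, for every $\yb'$ satisfying \eqref{mon}, we have $\yb'\neq-\xb$ and
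\begin{equation}\label{ball}
\|\qb-\pb\|^2\leq\vb^\top(\pb-\qb),\qquad\text{where }\qb:=\log_\xb\yb'.
\end{equation}
\end{lemma}

\section{Directional distribution and quantile functions}\label{sec:pop}

Rather than $\PP\in\mathfrak P_d$, we mostly assume only that
\begin{equation}\label{cap}
\PP\big(B(\xb,r)\big)=o(r^{d-2})\quad\text{as }r\downarrow0,\quad\text{for every }\xb\in\Sph .
\end{equation}
This is a pointwise form of a condition of \citet{L09,L11}. It holds whenever $\PP$ has a bounded density, since the left-hand side then is $O(r^{d-1})$. Under \eqref{cap}, Lemma~\ref{key} prevents any point from being split.

\begin{proposition}\label{nosplit}
Let $\PP$ satisfy \eqref{cap}, let $\QQ\geq a\PU$ for some $a>0$, and let $\gamma$ be a plan between $\PP$ and $\QQ$. If $\Omega\supset\spt\gamma$ is $c$-monotone and contains $(\xb,\yb_0)$ and $(\xb,\yb_1)$, then $\yb_0=\yb_1$.
\end{proposition}

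Applied to the supports of optimal plans, this gives the population objects.

\begin{proposition}\label{pop}
Let $\PP$ satisfy \eqref{cap}. Then,
\begin{itemize}
\item[(i)] the optimal plan between $\PP$ and $\PU$ is unique, and its support is the graph of a continuous map $\Fb:\spt\PP\to\Sph$;
\item[(ii)] $\Fb$ is the $\PP$-a.s.\ unique minimizer of $\int c(\zb,\mathbf S(\zb))\,\mathrm d\PP(\zb)$ among the measurable maps $\mathbf S$ pushing $\PP$ forward to $\PU$;
\item[(iii)] if $\PP\in\mathfrak P_d$, then $\Fb$ is a homeomorphism of $\Sph$.
\end{itemize}
\end{proposition}

By (ii), $\Fb$ is the \emph{directional distribution function} of \citet[Section~3.1]{HLV}. Part (iii) is their homeomorphism property, which defines the \emph{directional quantile function} $\Fb^{-1}$.

The $o$ in \eqref{cap} cannot be replaced with $O$. Indeed, if $\PP$ is uniform over an equator, the optimal plan pairs each point of $\Sph$ with the nearest equatorial point, and no optimal map from $\PP$ to $\PU$ exists.

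\section{Empirical distribution functions}\label{sec:emp}

Let $\Zb_1\n,\ldots,\Zb_n\n$ be a sample, and let $\mathfrak G\n=(\mathbf g_1\n,\ldots,\mathbf g_n\n)$ be a grid of points in $\Sph$, not necessarily distinct. The \emph{empirical directional distribution function} is given by $\Fb\n(\Zb_i\n):=\mathbf g\n_{T(i)}$, where $T$ is any permutation of $\{1,\ldots,n\}$ minimizing $\sum_{i=1}^nc(\Zb_i\n,\mathbf g\n_{T(i)})$. We can now state the main result.

\begin{proposition}[Glivenko--Cantelli]\label{GC}
For each $n$, let $\Zb_1\n,\ldots,\Zb_n\n$ be i.i.d.\ with distribution $\PP$, where $\PP\in\mathfrak P_d$ or, more generally, $\PP$ satisfies \eqref{cap}. Assume that the uniform distribution over $\mathfrak G\n$ converges weakly to $\PU$. Then,
\begin{equation}\label{eq:GC}
\max_{1\leq i\leq n}\big\|\Fb\n(\Zb_i\n)-\Fb(\Zb_i\n)\big\|\longrightarrow0\qquad\text{almost surely as }n\to\infty.
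\end{equation}
\end{proposition}

For $\PP\in\mathfrak P_d$, this is the result of \citet[Section~4.1]{HLV}. No relation between the samples for different values of $n$ is assumed. The proof is pathwise, so the grid may also depend on the data, as it does in their construction of ranks and signs, provided that its weak convergence holds almost surely. Any other version of $\Fb$ may be used in \eqref{eq:GC}, since two versions a.s.\ agree at all the observations.

\section{Conclusions}\label{sec:concl}

The Glivenko--Cantelli property on the hypersphere reduces to the concavity, with a bound on the slope, of one explicit function of one variable, and both can be read off its residues. The resulting Proposition~\ref{nosplit} serves for existence, uniqueness, continuity, invertibility, and consistency alike. The proof also covers bounded densities supported on a subset of the hypersphere, a case raised in Section~2 of \citet{HLV}. It relies on the explicit form of $\exp_\xb$, and we make no claim about other manifolds.

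\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{key}}

Put $r:=d(\xb,\zb)\in(0,\pi]$, $\rho:=\|\pb\|<\pi$, $D:=d(\zb,\yb)$, and $\lambda:=D^2-\rho^2$. Then \eqref{mon} reads
\begin{equation}\label{mon2}
d^2(\zb,\yb')\geq\lambda+d^2(\xb,\yb').
\end{equation}

\noindent\textbf{Step 1 (the triangle inequality).} For integers $k\geq1$, let $s_k:=k^2\pi^2$. Since $\lambda+s_k\geq D^2$, $|D-\rho|\leq r$, $\rho<\pi$, and $D\leq\pi$,
\begin{equation}\label{delta}
\delta_k:=\big|\sqrt{\lambda+s_k}-k\pi\big|=\frac{|D-\rho|\,(D+\rho)}{\sqrt{\lambda+s_k}+k\pi}<r\,\frac{D+\pi}{D+k\pi}\leq\frac{2r}{k+1}.
\end{equation}
For $\yb'=-\xb$, \eqref{mon2} would give $\pi-r\geq\sqrt{\lambda+s_1}$, that is, $\delta_1\geq r$. Hence $\yb'\neq-\xb$, and $\qb=\log_\xb\yb'$ is well defined.

\medskip\noindent\textbf{Step 2 (reduction to one variable).} The functions $f(s):=\cos\sqrt s$ and $g(s):=\sin\sqrt s/\sqrt s$ are entire. On the real line, $f$ decreases on $(-\infty,\pi^2]$, and $g>0$ on $[0,\pi^2)$. The inner product of $\yb'=\exp_\xb(\qb)$ with $\zb$ is
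\[
f(\|\qb\|^2)\cos r+g(\|\qb\|^2)\,\zb^\top\qb=f\big(d^2(\zb,\yb')\big)\leq f(\lambda+\|\qb\|^2),
\]
by \eqref{mon2}, with equality when $\yb'=\yb$. Therefore,
\begin{equation}\label{h}
\zb^\top\qb\leq h(\|\qb\|^2)\quad\text{and}\quad\zb^\top\pb=h(\|\pb\|^2),\qquad\text{where }h(s):=\frac{f(\lambda+s)-f(s)\cos r}{g(s)}.
\end{equation}

\noindent\textbf{Step 3 (partial fractions).} The zeros of $g$ are the $s_k$, and
\[
g'(s_k)=\frac{(-1)^k}{2s_k},\qquad f(s_k)=(-1)^k,\qquad f(\lambda+s_k)=(-1)^k\cos\delta_k .
\]
So $h$ is meromorphic, with simple poles at the $s_k$ and residues
\[
a_k=2s_k(\cos\delta_k-\cos r),
\]
which are \emph{all positive} by \eqref{delta}.

Let $N$ be a large integer and $w\in\mathbb C$ with $|w|=(N+\frac12)\pi$. Then $w$ is at distance at least $\pi/2$ from $\pi\mathbb Z$, so $|\sin w|$ is at least an absolute positive constant times $e^{|\operatorname{Im}w|}$. Both $f(w^2)=\cos w$ and $f(\lambda+w^2)=\cos(w+O(1/N))$ are $O(e^{|\operatorname{Im}w|})$. Hence $h(\zeta)=O(N)$ on the circle $|\zeta|=(N+\frac12)^2\pi^2$. For fixed $s$, the integral of $h(\zeta)/(\zeta-s)^2$ over that circle thus is $O(1/N)$, and the residue theorem yields
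\[
h'(s)=-\sum_{k\geq1}\frac{a_k}{(s_k-s)^2},\qquad0\leq s<\pi^2 .
\]
It follows that $h$ is concave on $[0,\pi^2)$. Keeping only the term $k=2$, and using $\delta_2\leq2r/3$,
\[
\kappa:=-h'(\rho^2)\geq\frac{a_2}{s_2^2}\geq\frac{\cos(2r/3)-\cos r}{2\pi^2}=\frac{\sin(5r/6)\sin(r/6)}{\pi^2}\geq\frac{r^2}{4\pi^4}.
\]
The last inequality holds because each of the two sines is concave in $r\in[0,\pi]$, with values $0$ and $1/2$ at the endpoints, hence is at least $r/(2\pi)$.

\medskip\noindent\textbf{Step 4 (conclusion).} By \eqref{h} and the concavity of $h$,
\[
\zb^\top(\qb-\pb)\leq-\kappa\big(\|\qb\|^2-\|\pb\|^2\big)=-\kappa\|\qb-\pb\|^2-2\kappa\,\pb^\top(\qb-\pb).
\]
As $\xb\perp\qb-\pb$, this is \eqref{ball} with $\vb:=(\zb-\xb)/\kappa+2\pb$, which does not depend on $\yb'$. Finally, $\|\zb-\xb\|\leq r$ gives $\|\vb\|\leq4\pi^4/r+2\pi\leq5\pi^4/r$. \qed

\subsection{Proof of Proposition~\ref{nosplit}}

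By \eqref{cap}, $\PP$ has no atoms, while $\QQ(\Sph\setminus\{-\xb\})>0$. So $\spt\gamma$ contains a pair $(\zb,\yb)$ with $\zb\neq\xb$ and $\yb\neq-\xb$, and Lemma~\ref{key} shows that $\yb_0,\yb_1\neq-\xb$. Put $\qb_j:=\log_\xb\yb_j$ for $j=0,1$, and suppose that $L:=\|\qb_1-\qb_0\|>0$. Consider the cylinder
\[
A_\varepsilon:=\big\{(1-t)\qb_0+t\qb_1+\wb:\ \tfrac13\leq t\leq\tfrac23,\ \ \wb\perp\xb,\ \ \wb\perp\qb_1-\qb_0,\ \ \|\wb\|\leq\varepsilon\big\}.
\]
Its $(d-1)$-dimensional volume is a positive constant times $\varepsilon^{d-2}$ (for $d=2$, it is a fixed segment). For small $\varepsilon$, it lies in a fixed compact subset of $\{\|\pb\|<\pi\}$, on which the Jacobian of $\exp_\xb$ is bounded away from zero. Hence $\QQ(\exp_\xb A_\varepsilon)\geq b\,\varepsilon^{d-2}$ for some $b>0$ and all small $\varepsilon$.

Now let $(\zb,\yb)\in\spt\gamma$ with $\zb\neq\xb$ and $\yb=\exp_\xb(\pb)$, where $\pb=(1-t)\qb_0+t\qb_1+\wb\in A_\varepsilon$. Inequality \eqref{ball} holds for $\qb_0$ and $\qb_1$ with the same $\vb$. Averaging with weights $1-t$ and $t$, we get
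\[
\frac{2L^2}{9}\leq t(1-t)L^2+\|\wb\|^2=(1-t)\|\qb_0-\pb\|^2+t\|\qb_1-\pb\|^2\leq\vb^\top\wb\leq\frac{5\pi^4\varepsilon}{d(\xb,\zb)}.
\]
Thus $\zb\in B(\xb,M\varepsilon)$ with $M:=45\pi^4/(2L^2)$, and this is also true if $\zb=\xb$. All the mass that $\gamma$ sends to $\exp_\xb A_\varepsilon$ therefore comes from that ball:
\[
b\,\varepsilon^{d-2}\leq\QQ(\exp_\xb A_\varepsilon)\leq\PP\big(B(\xb,M\varepsilon)\big).
\]
This contradicts \eqref{cap} as $\varepsilon\downarrow0$. \qed

\subsection{Proof of Proposition~\ref{pop}}

(i) Let $\gamma$ be an optimal plan. Its support is compact and projects onto $\spt\PP$. By (F1) and Proposition~\ref{nosplit}, it is the graph of a map $\Fb$, which is continuous because its graph is compact. If $\gamma'$ is also optimal, so is $(\gamma+\gamma')/2$, and $\spt\gamma\cup\spt\gamma'$ is again a graph. Hence $\gamma'$ is induced by the same map, and $\gamma'=\gamma$.

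(ii) Each competitor $\mathbf S$ induces a plan with the same cost. By (i), that plan is optimal if and only if $\mathbf S=\Fb$ $\PP$-a.s.

(iii) For $\PP\in\mathfrak P_d$, both marginals have full support, and Proposition~\ref{nosplit} also applies with their roles exchanged. So $\Fb$ is a continuous bijection of the compact space $\Sph$. \qed

\subsection{Proof of Proposition~\ref{GC}}

Almost surely, all observations lie in $\spt\PP$ and their empirical distributions converge weakly to $\PP$. (For a triangular array, apply Hoeffding's inequality and the Borel--Cantelli lemma to a countable dense set of continuous functions.) Fix such an outcome, and let $\gamma_n$ be the uniform distribution over the pairs $(\Zb_i\n,\Fb\n(\Zb_i\n))$. By (F3), $\gamma_n$ is optimal. By (F2) and compactness, $\gamma_n$ converges weakly to the unique optimal plan $\gamma$ of Proposition~\ref{pop}.

Suppose that \eqref{eq:GC} fails. By compactness and the continuity of $\Fb$, there are points of $\spt\gamma_n$ that converge, along a subsequence, to some $(\xb,\yb)$ with $\xb\in\spt\PP$ and $\yb\neq\Fb(\xb)$. By weak convergence, each point of $\spt\gamma$ is also a limit of points of $\spt\gamma_n$ along that subsequence. The sets $\spt\gamma_n$ are $c$-monotone and \eqref{mon} passes to the limit, so $\Omega:=\spt\gamma\cup\{(\xb,\yb)\}$ is $c$-monotone. But $\Omega$ contains both $(\xb,\Fb(\xb))$ and $(\xb,\yb)$, which contradicts Proposition~\ref{nosplit}. \qed

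\end{document}
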